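\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pred}{\mathsf{pred}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\solve}{\mathsf{solve}}
\newcommand{\schedm}{$Pm\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$}

\title{A Simpler Subexponential Time Algorithm for Scheduling\\
Unit Jobs under Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ partially ordered jobs of unit length and $m$ identical machines,
the problem \schedm{} asks for a schedule of minimum makespan. Nederlof,
Swennenhuis and W\k{e}grzycki solved it in $(1+\frac nm)^{\Oh(\sqrt{nm})}$ time.

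We give a short, self-contained proof of their theorem for all $m\le n$. The
algorithm is one memoized recurrence, justified by one swap of two jobs. It
has few subproblems because it is steered by a binary search, which makes all
but logarithmically many of its earlier guesses redundant. The proof in fact
gives the stronger bound $(1+\frac nm)^{\Oh(m\log(1+n/m))}$.
\end{abstract}

\section{Introduction}

Suppose that $n$ jobs, each taking one unit of time, are to run on $m\le n$
identical machines. The jobs are partially ordered, and $u\prec v$ means that
$v$ has to wait until $u$ is finished. We want to minimize the \emph{makespan},
the number of time units used. The usual name of this problem is \schedm.

The problem is polynomial for two machines~\cite{FKN,CG} and $\mathsf{NP}$-hard
when $m$ belongs to the input~\cite{Ullman}. The case $m=3$ appears on Garey
and Johnson's list of open problems~\cite{GJ}, and was shown to be polynomial
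only in 2026~\cite{OpenAI}. The first subexponential algorithm is due to
Nederlof, Swennenhuis and W\k{e}grzycki, and it allows $m$ to grow with $n$.

\begin{theorem}[\cite{NSW}]\label{thm:main}
\schedm{} can be solved in $(1+\frac nm)^{\Oh(\sqrt{nm})}$ time.
\end{theorem}

Their proof has three parts. It decomposes an optimal schedule along a
sequence of timeslots, called a proper separator. It reassembles the pieces by
an inner dynamic program that counts the scheduled sinks. Finally, it bounds
an outer recursion by splitting its branching tree at the subproblems with few
sinks.

We replace these parts by a single recurrence and a direct count of its
subproblems. Sinks play no role, and partial schedules are combined by
concatenation. The resulting bound is also better.

\begin{theorem}\label{thm:strong}
\schedm{} can be solved in $(1+\frac nm)^{\Oh(m\log(1+n/m))}$ time.
\end{theorem}

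All hidden constants are independent of $m$. Since $\log(1+x)=\Oh(\sqrt x)$, we
have $m\log(1+n/m)=\Oh(\sqrt{nm})$. So Theorem~\ref{thm:strong} implies
Theorem~\ref{thm:main} for every $m\le n$.

\subparagraph*{Intuition behind the proof.}
Number the jobs in a topological order and pick a threshold $k$. Some optimal
schedule has a timeslot $A$ such that the jobs unrelated to $A$ run before $A$
if their number is at most $k$, and after $A$ otherwise. Guessing $A$ therefore
cuts the instance in two. We cut each side once more, which gives two outer and
two inner parts. Each part is the intersection of the current job set with a
\emph{filter}, a set specified by $k$ and two timeslots.

A subproblem is thus an intersection of filters, one for each level of the
recursion. The recursion may be deep, but most of these filters can be omitted.

\begin{framed}
\noindent\textbf{Insight 1:} An outer filter makes all earlier filters of its
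own type redundant. An inner filter makes \emph{all} earlier filters redundant
for the jobs on one side of the threshold.
\end{framed}

We do not control which side this is, but we do control the threshold.

\begin{framed}
\noindent\textbf{Insight 2:} Choose the thresholds by binary search. After
$\lceil\log_2(n/m)\rceil$ inner steps, the filters that precede the search
matter for at most $m$ jobs.
\end{framed}

We restart the search whenever it ends. Every subproblem then has a short
description, so a lookup table of all subproblems stays small.

\subsection*{Related Work}

\subparagraph*{Structured precedence graphs.}
Polynomial algorithms are known for trees~\cite{Hu} and interval
orders~\cite{PY}. Dolev and Warmuth~\cite{DW} handle orders of height $h$ in
$n^{\Oh(hm)}$ time. The idea of guessing one timeslot that determines the jobs
before it goes back to their paper. From~\cite{NSW} we take the idea of
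memoizing such a recursion and describing a subproblem without its full
history.

\subparagraph*{A fixed number of machines.}
The three-machine algorithm of OpenAI~\cite{OpenAI} was extended by
Jansen~\cite{Jansen} to every $m$, with running time $n^{\Oh(m^2)}$. For fixed
$m$ these bounds are better than ours. Jansen's bound implies
Theorem~\ref{thm:main} only for $m=\Oh(n^{1/3})$, and Theorem~\ref{thm:strong}
improves on it when $m/\log n\to\infty$.

The closest work to ours is~\cite{OpenAI}. Our Lemma~\ref{lem:cut} appears, for
three machines, in Section~4 of that paper, where it is derived from a walk
through the schedule. We prove it directly. Cutting along the predecessors of a
boundary timeslot, as we do in Section~\ref{sec:three}, is their choice of a
``center'' in Section~5. Both~\cite{OpenAI} and~\cite{Jansen} keep the
descriptions of subproblems short by means of inherited priority lists and
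exchange conditions at the boundaries of intervals. Our contribution is the
four-way recursion steered by binary search, together with its analysis
(Lemmas~\ref{lem:filters} and~\ref{lem:short}), which needs neither device.

\subparagraph*{Approximation.}
A separate line of work, started by Levey and Rothvo\ss~\cite{LR}, gives
approximation schemes for fixed $m$; see~\cite{DasWiese} for a simple one.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cut} derives the
recurrence, and Section~\ref{sec:alg} uses it to prove
Theorem~\ref{thm:strong}. Section~\ref{sec:conc} closes with an open question.

\section{Preliminaries}\label{sec:prelim}

The set of jobs is $V=\{1,\dots,n\}$. After polynomial preprocessing, $\prec$
is transitive and $u\prec v$ implies $u<v$. If $m=n$, it is optimal to start
each job as soon as its predecessors are finished, so we assume $1\le m<n$.
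For $X\subseteq V$ we write $\overline X\coloneqq V\setminus X$ and
\begin{align*}
\Pred(X)&\coloneqq\{v: v\prec x\text{ for some }x\in X\},
 &\Pred[X]&\coloneqq\Pred(X)\cup X,\\
\Succ(X)&\coloneqq\{v: x\prec v\text{ for some }x\in X\},
 &\Succ[X]&\coloneqq\Succ(X)\cup X.
\end{align*}
The set $X$ is a \emph{down-set} if $\Pred(X)\subseteq X$, an \emph{up-set} if
$\Succ(X)\subseteq X$, and \emph{convex} if $\Pred(X)\cap\Succ(X)\subseteq X$.
Any intersection of down-sets and up-sets is convex.

A \emph{slot} is a nonempty set of at most $m$ pairwise incomparable jobs. A
\emph{schedule} of $W\subseteq V$ is an ordered partition $(T_1,\dots,T_M)$ of
$W$ into slots such that $u\prec v$, $u\in T_i$ and $v\in T_j$ imply $i<j$. The
jobs of $T_i$ \emph{run at time} $i$. The least possible $M$ is denoted by
$\opt(W)$, and $\opt(\emptyset)=0$.

\section{Cutting the Schedule}\label{sec:cut}

\subsection{Cutting at One Slot}

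\begin{definition}[Sides of a slot]
For a down-set $K$ and a slot $A$, let
\[
L(K,A)\coloneqq\Pred(A)\cup\bigl(K\setminus\Succ[A]\bigr),\qquad
R(K,A)\coloneqq\Succ(A)\cup\bigl(\overline K\setminus\Pred[A]\bigr).
\]
\end{definition}

In words, predecessors of $A$ go left, successors of $A$ go right, and any
other job outside $A$ goes left exactly when it is in $K$. So $L(K,A)$, $A$ and
$R(K,A)$ partition $V$. The set $L(K,A)$ is a down-set, being a union of two
down-sets. Likewise $R(K,A)$ is an up-set.

\begin{lemma}\label{lem:cut}
For every nonempty $W\subseteq V$ and every down-set $K$,
\[
\opt(W)=\min_{\text{slots }A\subseteq W}
\bigl\{\opt(W\cap L(K,A))+1+\opt(W\cap R(K,A))\bigr\}.
\]
\end{lemma}

\begin{proof}
\textbf{Direction ($\le$).} Since $L(K,A)$ is a down-set and $R(K,A)$ is an
up-set, concatenating a schedule of $W\cap L(K,A)$, the slot $A$, and a
schedule of $W\cap R(K,A)$ gives a schedule of $W$.

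\textbf{Direction ($\ge$).} All jobs below are jobs of $W$. Among the optimal
schedules $(T_1,\dots,T_M)$ of $W$, take one that minimizes the sum of the
times of the jobs in $K$. Call a time $t$ \emph{good} if every job of $K$ that
runs after $t$ lies in $\Succ(T_t)$. The time $M$ is good. Let $t$ be the first
good time and put $A\coloneqq T_t$. We claim that every job outside $K$ that
runs before $t$ lies in $\Pred(A)$.

Suppose not. Let $x$ be a latest counterexample, and let $s<t$ be its time. As
$s$ is not good, some job of $K$ runs after $s$ and is not in $\Succ(T_s)$. Let
$y$ be an earliest such job.
\begin{itemize}
\item All successors of $x$ run after $t$. Indeed, a successor is outside $K$
and later than $x$. If it ran at time $t$ or earlier, it would lie in
$\Pred[A]$ by the choice of $x$, giving $x\in\Pred(A)$.
\item All predecessors of $y$ run before $s$. Indeed, a predecessor is in $K$
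and earlier than $y$. If it ran at time $s$ or later, it would lie in
$\Succ[T_s]$ by the choice of $y$, giving $y\in\Succ(T_s)$.
\end{itemize}
In particular $y\notin\Succ(A)$. Since $t$ is good, $y$ runs at time $t$ or
earlier. Swapping $x$ and $y$ therefore respects all precedence constraints.
The swap moves $y\in K$ earlier and $x\notin K$ later, contrary to the choice
of the schedule. This proves the claim.

A job before $t$ is not in $\Succ[A]$, so by the claim it lies in $L(K,A)$. A
job after $t$ is not in $\Pred[A]$, so it lies in $R(K,A)$ because $t$ is good.
Hence $(T_1,\dots,T_{t-1})$ is a schedule of $W\cap L(K,A)$, and
$(T_{t+1},\dots,T_M)$ is a schedule of $W\cap R(K,A)$.
\end{proof}

\subsection{Cutting at Three Slots}\label{sec:three}

After cutting at $A$, we cut the left side at a slot $B$ using the down-set
$\Pred(A)$. Symmetrically, we cut the right side at a slot $C$ using the
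down-set $\overline{\Succ(A)}$.

\begin{definition}[Filters]
For $K=\{1,\dots,k\}$ with $k\in V$ and slots $A,B,C$, the \emph{filters} of
types $1$ to $4$ are
\begin{align*}
Q_1&\coloneqq L(K,A)\cap L(\Pred(A),B), &
Q_3&\coloneqq R(K,A)\cap L\bigl(\overline{\Succ(A)},C\bigr),\\
Q_2&\coloneqq L(K,A)\cap R(\Pred(A),B), &
Q_4&\coloneqq R(K,A)\cap R\bigl(\overline{\Succ(A)},C\bigr).
\end{align*}
Types $1$ and $4$ are \emph{outer}, and types $2$ and $3$ are \emph{inner}.
\end{definition}

The three cuts arrange $W$ in the order
\[
\boxed{W\cap Q_1}\quad B\quad\boxed{W\cap Q_2}\quad A\quad
\boxed{W\cap Q_3}\quad C\quad\boxed{W\cap Q_4}\,.
\]
For nonempty $W$ and any $k$, three applications of Lemma~\ref{lem:cut} give
\begin{equation}\label{eq:rec}
\begin{split}
\opt(W)=\min_A\Bigl\{1
&+\min_B\bigl\{\opt(W\cap Q_1)+1+\opt(W\cap Q_2)\bigr\}\\
&+\min_C\bigl\{\opt(W\cap Q_3)+1+\opt(W\cap Q_4)\bigr\}\Bigr\}.
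\end{split}
\end{equation}
Here $A$, $B$ and $C$ range over the slots contained in $W$, $W\cap L(K,A)$ and
$W\cap R(K,A)$, respectively. If one of the last two sets is empty, the
corresponding minimum is read as $0$.

The next lemma is the precise form of Insight~1.

\begin{lemma}\label{lem:filters}
Let $W$ be convex and let $A,B,C\subseteq W$ be slots. Then:
\begin{enumerate}
\item[\textup{(a)}] $Q_1$ is a down-set contained in $\Pred(W)$, and $Q_4$ is
an up-set contained in $\Succ(W)$;
\item[\textup{(b)}] $Q_2\setminus K\subseteq W$ and $Q_3\cap K\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $Q_1$ is an intersection of down-sets, and
$Q_1\subseteq L(\Pred(A),B)\subseteq\Pred(A\cup B)$. Likewise, $Q_4$ is an
intersection of up-sets and is contained in $\Succ(A\cup C)$.

(b) Let $v\in Q_2\setminus K$. From $v\in L(K,A)$ and $v\notin K$ we get
$v\in\Pred(A)$. Together with $v\in R(\Pred(A),B)$, this gives $v\in\Succ(B)$.
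So $v\in W$ by convexity. In the same way,
$Q_3\cap K\subseteq\Succ(A)\cap\Pred(C)\subseteq W$.
\end{proof}

\section{The Subexponential Time Algorithm}\label{sec:alg}

\paragraph*{Algorithm.}
We evaluate~\eqref{eq:rec} with a lookup table. Besides the job set $W$, each
call carries an interval $I\subseteq\{1,\dots,n\}$ of integers, which is the
state of the binary search. The interval serves only to choose $K$ and need not
be contained in $W$. The initial call is $\solve(V,V)$.

\begin{framed}
\noindent\textbf{function} $\solve(W,I)$
\begin{enumerate}
\item If $W=\emptyset$, return $0$.
\item If $|I|\le m$, restart the search by setting $I\coloneqq V$.
\item If the table holds a value for $(W,I)$, return it.
\item Let $K\coloneqq\{1,\dots,\lfloor(\min I+\max I)/2\rfloor\}$.
\item Evaluate the right-hand side of~\eqref{eq:rec}, using the recursive calls
\begin{align*}
&\solve(W\cap Q_1,\ I), &&\solve(W\cap Q_3,\ I\setminus K),\\
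&\solve(W\cap Q_2,\ I\cap K), &&\solve(W\cap Q_4,\ I).
\end{align*}
Store the result under $(W,I)$ and return it.
\end{enumerate}
\end{framed}

\paragraph*{Correctness.}
Each recursive call is made on a subset of $W\setminus A$, and $A$ is nonempty.
By~\eqref{eq:rec} and induction on $|W|$, the call $\solve(W,I)$ returns
$\opt(W)$. If the minimizing slots are stored as well, an optimal schedule is
recovered by concatenation.

\subsection{Running Time Analysis}

Let $\ell\coloneqq\lceil\log_2(n/m)\rceil\ge1$. An empty intersection of
filters is understood to be $V$.

\begin{lemma}\label{lem:short}
In every call $\solve(W,I)$, the set $W$ can be obtained by intersecting at
most $2\ell+2$ filters and then deleting at most $m$ jobs.
\end{lemma}

\begin{proof}
Follow the nested calls from $\solve(V,V)$ to the given call. Their job sets
are $V=W_0,W_1,\dots,W_r=W$, where step $j$ forms $W_j=W_{j-1}\cap F_j$ for a
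filter $F_j$. So $W_j=F_1\cap\dots\cap F_j$ is convex, and
Lemma~\ref{lem:filters} applies at every step.

Group the steps into \emph{phases}, starting a new phase at each restart of the
search. A phase begins with $I=V$. An outer step leaves $I$ unchanged, and an
inner step reduces its size to at most $\lceil|I|/2\rceil$. As
$\lceil n/2^\ell\rceil\le m$, a phase has at most $\ell$ inner steps.

Keep the last filter of type $1$ and the last filter of type $4$, if they
exist, and keep the inner filters of the last two phases. Let $W'\supseteq W$
be the intersection of these at most $2\ell+2$ filters. We show that
$|W'\setminus W|\le m$.

If steps $i<j$ both have type $1$, then Lemma~\ref{lem:filters}(a) gives
\[
F_j\subseteq\Pred(W_{j-1})\subseteq\Pred(F_i)\subseteq F_i.
\]
The same holds for type $4$, with $\Succ$ in place of $\Pred$. Hence $W'$ is
contained in every outer $F_i$. If there are at most two phases, all inner
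filters are kept too, and $W'=W$.

Otherwise, let $v\in W'\setminus W$. Then $v$ is missing from an inner filter
that was not kept, and this filter comes before the second-to-last phase. So
every inner step $j$ of the second-to-last phase has $v\notin W_{j-1}$, whereas
$v\in F_j$ because $F_j$ was kept. Let $K$ be the down-set chosen at step $j$.
By Lemma~\ref{lem:filters}(b), we have $v\in K$ if the step has type $2$, and
$v\notin K$ if it has type $3$. In both cases the step does not remove $v$ from
$I$. Thus all of $W'\setminus W$ lies in the interval with which this phase
ends. That interval triggers a restart, so it has at most $m$ elements.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:strong} and~\ref{thm:main}]
Let $N\coloneqq\sum_{i=0}^m\binom ni$, and note that $N>n$. A filter is
determined by its type, the number $k$ and two slots, so there are at most
$4nN^2$ filters. There are at most $n^2$ intervals. By Lemma~\ref{lem:short},
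the number of pairs $(W,I)$ that occur is at most
\[
(4nN^2+1)^{2\ell+2}\cdot N\cdot n^2=N^{\Oh(\ell)}.
\]
Line~5 is executed at most once for each pair. It makes at most $4N^2$
recursive calls and otherwise takes $N^2n^{\Oh(1)}$ time. Lines~1--4 take
$n^{\Oh(1)}$ time per call if the table is a balanced search tree. The total
time is therefore $N^{\Oh(\ell)}$.

Finally, $N\le(en/m)^m\le(1+n/m)^{2m}$, so the total time is
$(1+n/m)^{\Oh(m\ell)}$. The estimate $\ell=\Oh(\log(1+n/m))$ gives
Theorem~\ref{thm:strong}, and the weaker estimate $\ell=\Oh(\sqrt{n/m})$ gives
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and Further Research}\label{sec:conc}

One swap and a binary search suffice to prove Theorem~\ref{thm:main}, and they
give running time $n^{\Oh(m\log n)}$. The logarithm in the exponent is the
length of the search. Jansen's algorithm~\cite{Jansen} avoids it, but its
exponent is quadratic in $m$. Can the problem be solved in $n^{\Oh(m)}$ time?
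The exponent is unlikely to be independent of $m$, because the problem is
$\mathsf{W[2]}$-hard with this parameter~\cite{BF}.

\end{document}
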